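\documentclass[11pt,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newcommand\Z{{\mathbb Z}}
\DeclareMathOperator{\defi}{def}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Free factors and realization for fundamental heaps]{Free Factors and Realization for Fundamental Heaps of Surface Ribbons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of the two structure theorems of Saito and Zappala for the fundamental heap of a surface ribbon: it has a free factor whose rank is the number of components of the surface, and every finitely presented group $G$ is realized, in the form $F_k*G$. The first proof is a single change of basis. The second attaches one band for each relator to a planar disk with holes. We also determine the possible values of $k$: they are the positive integers with $k\geq 1-\defi(G)$, where $\defi$ is the deficiency.
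\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

The aim of this article is to prove the main structural results on the {\it fundamental heap} $h(S)$ of a surface ribbon $S$ directly from its definition. This invariant was introduced by Saito and Zappala \cite{SZ}, following their work on framed links \cite{SZframed}. It is the group with a generator for each boundary arc of a diagram of $S$, and a relation $z=xu^{-1}v$ wherever the boundary passes beneath a ribbon. Write $F_k$ for the free group of rank $k$. The {\it free factor theorem} \cite[Theorem 3.4]{SZ} states that $F_\nu$ is a free factor of $h(S)$ when $S$ has $\nu$ components. The {\it realization theorem} \cite[Theorem 3.31]{SZ} states that, for every finitely presented group $G$, there are $S$ and $k\geq 1$ with $h(S)\cong F_k*G$.

The only earlier proofs known to us are those of \cite{SZ}. There the free factor is found by isotoping $S$ to a standard form and eliminating generators one at a time along the boundary. The realizing surface is then built inductively. A handle is stabilized for each relator, an annulus is wound around it for each syllable, and further stabilizations and bands attach the annuli and identify those that stand for the same generator. The presentation is updated at each stage.

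Related constructions occur elsewhere in knot theory. The core group of a link has relations of a similar shape, and splits off an infinite cyclic free factor \cite{Wada,Prz}; the substitution that we use is the one familiar from that setting. Spelling out a relator by threading a curve through unlinked rings is classical. The closest version is that of Aitchison \cite{Ait}, in which coning off the relator curves kills their meridians and makes their mutual crossings irrelevant. The corresponding device for heaps, a {\it monochromatic} ribbon, is due to \cite{SZ}, and so is the idea of reading a relator along one. For other coloring invariants of surface ribbons, see \cite{IMM,Arai}.

Our proofs rest on two observations. First, every relator $(z^{-1}x)(u^{-1}v)$ is unchanged when all arcs of one component are multiplied on the left by a common element. This gives the free factor at once, from any diagram. Second, if a band starts on a boundary circle that is not interrupted anywhere else, then its two sides are the same arc, so the band is monochromatic. (The same mechanism underlies the stabilization in \cite{SZ}.) Hence each hole in a planar disk can be used to impose one arbitrary relation. The realizing surface is drawn in one step, and the proof needs neither an induction nor the free factor theorem. For a presentation with $n$ generators and $m$ relators we obtain a connected surface with $k=m+1$, where \cite[Remark 3.32]{SZ} has $k=n+m+1$.

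The rest of the article has three parts. Section~\ref{sec:pre} fixes the definitions. Section~\ref{sec:main} contains the complete proofs of both theorems. Section~\ref{sec:rank}, which is not needed for them, finds all possible values of $k$ and characterizes the groups that are fundamental heaps.

\section{Preliminaries}\label{sec:pre}

In this section we set up notation, following \cite{Matsu,SZ}.

\subsection{Diagrams of surface ribbons}

A {\it surface ribbon} is a compact orientable surface in $3$-space, each component of which has non-empty boundary, given as a thickened trivalent graph. A {\it diagram} shows it lying flat in the plane, except at crossings, where one ribbon passes over another as in Figure~\ref{fig:crossing}. The plane orients the surface. Circle edges are allowed, and a disk component is drawn as a separate disk. The underpasses cut the boundary curves into {\it arcs}; a boundary curve with no underpass counts as one arc.

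\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[thick]
\draw (-0.3,-1.1)--(-0.3,1.1) node[above] {$u$};
\draw (0.3,-1.1)--(0.3,1.1) node[above] {$v$};
\draw (-0.42,0.3)--(-1.4,0.3) node[left] {$x$};
\draw (-0.42,-0.3)--(-1.4,-0.3) node[left] {$y$};
\draw (0.42,0.3)--(1.4,0.3) node[right] {$z$};
\draw (0.42,-0.3)--(1.4,-0.3) node[right] {$w$};
\end{tikzpicture}
\end{center}
\caption{Arcs at a crossing}
\label{fig:crossing}
\end{figure}

\subsection{The fundamental heap}

The {\it heap} of a group is its underlying set with the operation $(x,y,z)\mapsto xy^{-1}z$. A heap isomorphism becomes a group isomorphism after a left translation, so we work with groups throughout.

\begin{definition}[\cite{SZ}]
Let $D$ be a diagram of $S$ with set of arcs $\mathcal A$. The {\it fundamental heap} $h(S)=h(D)$ is the heap of the group generated by $\mathcal A$ subject to the two relations
\begin{equation}\label{eq:rel}
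z=xu^{-1}v,\qquad w=yu^{-1}v
\end{equation}
at each crossing, lettered as in Figure~\ref{fig:crossing}. The image of an arc in $h(D)$ is its {\it label}.
\end{definition}

Thus a boundary curve that passes beneath a ribbon, meeting first the side $u$ and then the side $v$, has its label multiplied on the right by the {\it ribbon term} $u^{-1}v$.

\begin{remark}
Our arguments never change diagrams, so isotopy invariance serves only to justify the notation $h(S)$. We recall from \cite{SZ} why it holds. By \cite{Matsu}, diagrams of isotopic oriented surface ribbons are related by the second and third Reidemeister moves, cancellation of opposite curls, sliding a ribbon under or over a vertex, and the IH move. The identity $(u^{-1}v)(v^{-1}w)=u^{-1}w$ accounts for the second move and for sliding under a vertex. Sliding a ribbon over a crossing or a vertex multiplies all labels there on the right by one element, which preserves \eqref{eq:rel}. A curl multiplies the labels $x,y$ of a ribbon on the right by $(x^{-1}y)^{\pm1}$ and fixes $x^{-1}y$, so opposite curls cancel. The IH move does not alter the presentation.
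\end{remark}

\section{The structure of the fundamental heap}\label{sec:main}

In this section we prove the two theorems, using only the relations \eqref{eq:rel}.

\subsection{The free factor}

\begin{theorem}\label{thm:free}
If a surface ribbon $S$ has components $S_1,\ldots,S_\nu$, then $h(S)\cong F_\nu*\hat h(S)$ for a finitely presented group $\hat h(S)$.
\end{theorem}

\begin{proof}
Choose an arc $t_i$ on each $S_i$, and put $\bar x=t_i^{-1}x$ for every arc $x$ on $S_i$, so that $\bar t_i=1$. The $t_i$, together with the $\bar x$ for all other arcs $x$, form a basis of the free group on $\mathcal A$. In a relator $z^{-1}xu^{-1}v$, the arcs $z,x$ lie on a common component, and so do $u,v$. Therefore
\[
z^{-1}x\,u^{-1}v=\bar z^{-1}\bar x\,\bar u^{-1}\bar v .
\]
In the new basis no relator involves $t_1,\ldots,t_\nu$. They generate a free factor $F_\nu$, and the $\bar x$ generate a complementary factor $\hat h(S)$.
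\end{proof}

\begin{remark}
The factor $\hat h(S)$ is the subgroup generated by the ribbon terms, that is, the {\it reduced fundamental heap} of \cite{SZ}. It contains them because $u^{-1}v=\bar u^{-1}\bar v$. Conversely, any arc $x$ on $S_i$ is reached from $t_i$ by steps across a ribbon or through an underpass. Each step multiplies the label on the right by a ribbon term, so $\bar x$ is a product of ribbon terms.
\end{remark}

\subsection{Realization of finitely presented groups}

Let $P$ be a diagram without crossings, and let $\mathcal C$ be its set of boundary circles. Form a diagram $D$ by attaching finitely many oriented flat bands to $\partial P$ along their ends, which we call {\it feet}. The bands may cross $P$, one another and themselves. Each time a band $B$ passes beneath $P$, entering at a circle $u$ and leaving at a circle $v$, record $u^{-1}v$. Let $W(B)$ be the product of these terms, in order.

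A band is {\it monochromatic} if its two sides have equal labels all along it. It is enough to check this at one foot, since in \eqref{eq:rel} we have $x=y$ if and only if $z=w$.

\begin{lemma}\label{lem:bands}
If all the bands are monochromatic, then $h(D)$ is presented by the generators $\mathcal C$ and one relation $p\,W(B)=q$ for each band $B$, where $B$ starts on the circle $p$ and ends on the circle $q$.
\end{lemma}

\begin{proof}
Labels do not change across the foot of a monochromatic band, nor on passing beneath one. So all pieces of a circle of $P$ have the same label, which we name after the circle. The labels along $B$ are then $p$ times the successive partial products of $W(B)$, and the last of them is $q$. This gives a homomorphism from the presented group to $h(D)$. Conversely, assign these same values, taken in the presented group, to the pieces of the circles and the sides of the bands. They agree at the feet and satisfy \eqref{eq:rel} at every crossing, so they define the inverse homomorphism.
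\end{proof}

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}
\draw[very thick] (4.95,1.6)--(0,1.6)--(0,0)--(9,0)--(9,1.6)--(7.05,1.6);
\draw[very thick] (5.25,1.6)--(6.75,1.6);
\draw[very thick] (3,0)--(3,1.6);
\draw[very thick] (6,0)--(6,1.6);
\begin{scope}[very thick,blue,rounded corners=6pt]
\draw[->] (1.5,0)--(1.5,0.9);
\draw (1.5,0.85)--(1.5,1.45);
\draw (1.5,1.75)--(1.5,2.4)--(3.9,2.4)--(3.9,1.75);
\draw (3.9,1.45)--(3.9,0.9)--(5.1,0.9)--(5.1,2.4)--(6.9,2.4)--(6.9,0.9)--(8.1,0.9)--(8.1,1.45);
\draw (8.1,1.75)--(8.1,2.4)--(9.8,2.4)--(9.8,0.8)--(9,0.8);
\end{scope}
\node at (0.6,0.35) {$y_1$};
\node at (4.5,0.35) {$x_1$};
\node at (7.5,0.35) {$x_2$};
\node at (-0.3,0.8) {$t$};
\node at (2.7,2.7) {$B_1$};
\end{tikzpicture}
\end{center}
\caption{The band for the relator $a_1a_2^{-1}$. Each line stands for a flat ribbon.}
\label{fig:ladder}
\end{figure}

\begin{theorem}\label{thm:real}
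Let $G=\langle\, a_1,\ldots,a_n\mid r_1,\ldots,r_m\,\rangle$. There is a connected surface ribbon $S$ with $h(S)\cong F_{m+1}*G$.
\end{theorem}

\begin{proof}
Let $P$ be a planar disk with $n+m$ holes in a row, drawn as a thickened ladder. Call the outer circle $t$, and the holes and their circles $x_1,\ldots,x_n,y_1,\ldots,y_m$. The {\it wall} of a hole is the part of the top rail that separates it from the outside. For each $j$, attach a band $B_j$ along the following route (Figure~\ref{fig:ladder}).
\begin{itemize}
\item Start on the circle $y_j$, and leave that hole under its wall.
\item Read $r_j$ from left to right. For a letter $a_i$, enter the hole $x_i$ under its wall and leave over it. For a letter $a_i^{-1}$, enter over the wall and leave under it.
\item End on the circle $t$.
\end{itemize}
Crossings among the bands are arbitrary. The resulting surface ribbon $S$ is connected.

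The circle $y_j$ has one foot on it and no underpass. Hence the two sides of $B_j$ at that foot belong to the same arc, and $B_j$ is monochromatic. Put $a_i=t^{-1}x_i$. The route gives $W(B_j)=y_j^{-1}t\,r_j$, so the relation $y_jW(B_j)=t$ of Lemma~\ref{lem:bands} says $r_j=1$. Replacing the generators $x_i$ by the $a_i$, we obtain
\[
h(S)\cong\langle\, t,y_1,\ldots,y_m,a_1,\ldots,a_n\mid r_1,\ldots,r_m\,\rangle=F_{m+1}*G. \qedhere
\]
\end{proof}

\section{The number of free factors}\label{sec:rank}

In this section we decide for which $k$ the group $F_k*G$ is realized. The {\it deficiency} $\defi(G)$ is the largest value of $n-m$ over all presentations of $G$ with $n$ generators and $m$ relators.

\subsection{A bound on the deficiency}

The next argument is the usual proof that one Wirtinger relation of a knot group is redundant (see \cite{CF}), adapted to ribbons.

\begin{lemma}\label{lem:def}
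Every non-empty surface ribbon $S$ satisfies $\defi(h(S))\geq1$.
\end{lemma}

\begin{proof}
Take a diagram with $c$ crossings. If $c=0$, then $h(S)$ is free of positive rank. Otherwise there are $2c$ relations and at least $2c$ arcs, so it suffices to remove one relation.

Let $\Sigma$ be the sphere $\mathbb R^2\cup\{\infty\}$ with a small open disk about each crossing deleted. The arcs meet $\Sigma$ in disjoint properly embedded curves, each having the surface on exactly one side. Along a loop in $\Sigma$ transverse to them, write $u^{-1}$ on entering the surface across an arc $u$, and $v$ on leaving it across an arc $v$. A homotopy only inserts or deletes canceling pairs, so this defines a homomorphism from $\pi_1(\Sigma)$ to the free group on $\mathcal A$. The loop about the crossing of Figure~\ref{fig:crossing} reads
\[
\rho=u^{-1}v\,z^{-1}w\,v^{-1}u\,y^{-1}x .
\]
Given $z=xu^{-1}v$, this word becomes $x^{-1}(wv^{-1}uy^{-1})x$. We may therefore replace the second relation of \eqref{eq:rel} by $\rho=1$ at each crossing. Since $\Sigma$ is a sphere with holes, any one boundary loop lies in the normal closure of the others. Hence one of the relations $\rho=1$ is redundant.
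\end{proof}

\subsection{Optimal realization}

In Theorem~\ref{thm:real} no band starts on the circles $x_i$. Each of them can still be used to remove one of the generators $y_j$.

\begin{figure}[htb]
\begin{center}
\begin{tikzpicture}[thick]
\draw (0,1.4)--(0,-0.3) arc (180:360:1.2) --(2.4,0)--(4,0);
\draw (0.6,1.4)--(0.6,-0.3) arc (180:360:0.6) --(1.8,0)--(0.72,0);
\draw (-0.12,0)--(-1.6,0);
\draw (-1.6,0.6)--(-0.12,0.6);
\draw (0.72,0.6)--(4,0.6);
\node at (3.3,-0.28) {$p$};
\node at (1.2,-0.3) {$q$};
\node at (-0.9,-0.28) {$p'$};
\node at (0.3,1.7) {$C_i$};
\node at (2.9,0.3) {\small wall of $y_i$};
\end{tikzpicture}
\end{center}
\caption{The end of the band $C_i$}
\label{fig:turn}
\end{figure}

\begin{theorem}\label{thm:sharp}
Let $G$ be finitely presented and let $k\geq1$. There is a surface ribbon $S$ with $h(S)\cong F_k*G$ if and only if $k\geq 1-\defi(G)$. In that case $S$ can be chosen connected, with $\hat h(S)\cong F_{k-1}*G$.
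\end{theorem}

\begin{proof}
Suppose that $h(S)\cong F_k*G$. Adding $k$ relators that kill $F_k$ to a presentation given by Lemma~\ref{lem:def} shows that $\defi(G)\geq1-k$.

Conversely, choose a presentation of $G$ with $m\leq n+k-1$. Adding empty relators if necessary, assume also that $m\geq k-1$. Then $s=m+1-k$ satisfies $0\leq s\leq\min(m,n)$. To the surface of Theorem~\ref{thm:real} add bands $C_1,\ldots,C_s$ as follows. The band $C_i$ starts on the circle $x_i$, leaves that hole under its wall, and enters the hole $y_i$ over its wall. It then turns back immediately, clear of all other bands, and ends on the circle $y_i$, as in Figure~\ref{fig:turn}.

In that figure $p'=qq^{-1}p=p$. Outside it, the circle $y_i$ is interrupted only by the foot of $B_i$, whose two sides are therefore $p$ and $p'$. The circles $y_j$ with $j>s$ are as before. So every $B_j$ is still monochromatic. Next, apart from the foot of $C_i$, the circle $x_i$ is interrupted only by passing beneath the $B_j$, which does not change its label. So $C_i$ is monochromatic too.

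Lemma~\ref{lem:bands} now applies. The words $W(B_j)$ are unchanged and $W(C_i)=x_i^{-1}t$, so $C_i$ adds the relation $y_i=t$. Thus
\[
h(S)\cong\langle\, t,y_{s+1},\ldots,y_m,a_1,\ldots,a_n\mid r_1,\ldots,r_m\,\rangle=F_k*G .
\]
By the proof of Theorem~\ref{thm:free}, setting $t=1$ gives $\hat h(S)\cong F_{k-1}*G$.
\end{proof}

A finite presentation is {\it balanced} if it has equally many generators and relators. A finitely presented group $G$ has one exactly when $\defi(G)\geq0$. Theorem~\ref{thm:free} and the case $k=1$ of Theorem~\ref{thm:sharp} give the following.

\begin{corollary}
The reduced fundamental heaps of connected surface ribbons are exactly the groups $G$ that have a balanced presentation. The fundamental heaps of non-empty surface ribbons are exactly the groups $\Z*G$ for such $G$.
\end{corollary}

\begin{example}
The group $\Z^3$ has a presentation with three generators and three commutators, so $\Z*\Z^3$ is a fundamental heap. For this presentation Theorem~\ref{thm:real} gives $k=4$, and the count in \cite{SZ} gives $k=7$.
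\end{example}

\end{document}
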